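# A short proof of the Du–Matano theorem on radial propagating terraces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Matano proved that invading solutions of a multistable equation $u_t=\Delta u+f(u)$ in $\mathbb R^N$, with localized initial data, approach a stack of expanding fronts whose profiles form the one-dimensional propagating terrace. We give a short proof of the full result, including equal speeds, level sets and logarithmic shifts. The key is a gradient estimate showing that no entire solution between the extreme states can cross a platform of the terrace. The proof uses only the maximum principle, parabolic estimates and elementary ODE theory.

## 1. Introduction

Consider
$$u_t=\Delta u+f(u),\qquad x\in\mathbb R^N. \tag{1}$$
Du and Matano [DM] assume the following.

* **(f1)** $f\in C^1(\mathbb R)$ and $f(0)=0>f'(0)$.
* **(f2)** For some $p>0$, $f(p)=0>f'(p)$ and $\int_s^pf>0$ for all $s\in[0,p)$.
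* **(f3)** $f>0$ on $(-\infty,0)$ and $f<0$ on $(p,\infty)$. Every zero $q\in(0,p)$ with $f>0$ just to its left satisfies $f'(q)<0$.

A *propagating terrace* consists of zeros $p=Q_0>\dots>Q_n=0$ of $f$, called platforms, speeds $0<c_1\le\dots\le c_n$, and profiles $U_k$ with
$$U_k''+c_kU_k'+f(U_k)=0,\quad U_k'<0,\quad U_k(-\infty)=Q_{k-1},\quad U_k(+\infty)=Q_k .$$
We normalize $U_k(0)=(Q_{k-1}+Q_k)/2$.

As in [DM], the terrace in the statement comes from one-dimensional theory. By [DGM, Theorem 1.10], if some solution on $\mathbb R$ with compactly supported datum in $[0,p)$ converges locally uniformly to $p$, then there is a terrace whose positive platforms are isolated and stable from below. Condition (f2) provides such a solution [DP, Lemma 2.4], and the profiles are decreasing by [FM, Lemma 2.1]. Thus (f1)–(f3) imply the following hypothesis, which is all our proof of the theorem uses.

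> **(H)** $f\in C^1(\mathbb R)$, $f>0$ on $(-\infty,0)$, $f<0$ on $(p,\infty)$, and there is a propagating terrace with $f'(Q_k)<0$ for $0\le k\le n$.

Let $b_*$ be the smallest positive zero of $f$. Put $c_0=0$ and $c_{n+1}=\infty$. For $a\in(Q_k,Q_{k-1})$ define $\alpha_a$ by $U_k(\alpha_a)=a$.

**Theorem.** *Assume (H). Let $u$ solve (1) with $u_0\in L^\infty(\mathbb R^N)$ and $\limsup_{|x|\to\infty}u_0(x)<b_*$. Suppose that $u(\cdot,t)\to p$ locally uniformly as $t\to\infty$.*

**(A)** *There are bounded continuous functions $\tilde\eta_k$ on $\mathbb R_+\times\mathbb S^{N-1}$ and functions $\zeta_k\in C^1(\mathbb R_+)$ such that*
$$\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u(x,t)-\sum_{k=1}^n\Big[U_k\big(|x|-c_kt+\zeta_k(t)-\tilde\eta_k(t,\tfrac{x}{|x|})\big)-Q_k\Big]\Big|=0 .$$
*Moreover $\zeta_k'\to0$, and $\zeta_k-\zeta_{k+1}\to+\infty$ whenever $c_k=c_{k+1}$.*

**(B)** *Let $a\in(Q_k,Q_{k-1})$. For large $t$, the set $\{u(\cdot,t)=a\}$ is a regular closed hypersurface $\{\xi_a(t,\nu)\nu:\nu\in\mathbb S^{N-1}\}$, with $\xi_a$ of class $C^1$. We have $\xi_a(t,\nu)/t\to c_k$ uniformly in $\nu$, and the oscillation of $\xi_a(t,\cdot)$ stays bounded.*

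**(C)** *$u(x+\xi_a(t,\nu)\nu,t)\to U_k(x\cdot\nu+\alpha_a)$, uniformly in $\nu$ and locally uniformly in $x$.*

**(D)** *If $c_{k-1}<c_k<c_{k+1}$, then for this $k$ one can take $\zeta_k(t)=\frac{N-1}{c_k}\log t$. For $a\in(Q_k,Q_{k-1})$ we then have, uniformly in $\nu$,*
$$\xi_a(t,\nu)=c_kt-\tfrac{N-1}{c_k}\log t+O(1).$$

This contains Theorems 1.2–1.5 of [DM]. Their Theorem 1.6, on the existence of radial terrace solutions, follows in Section 7. The separation of equal-speed fronts is printed in [DM, Theorem 1.2] as $\zeta_{k+1}-\zeta_k\to+\infty$. This is a sign misprint: front $k+1$ lies ahead of front $k$, and their proof also gives the sign in (A).

### Previous results

For bistable $f$, the classical results are due to Fife and McLeod [FM] on the line, and to Aronson and Weinberger [AW] and Uchiyama [U] in $\mathbb R^N$. For multistable $f$ in $\mathbb R^N$, Poláčik [P] treats planar-like data, and Risler [Ri] treats radial solutions of generic gradient systems. Rossi [Ro] and Giletti and Rossi [GR] obtain spreading speeds and shapes, also in periodic media.

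The only earlier proof of the theorem that I know is that of [DM]. It takes more than twenty lemmas. Most of them analyze a compactly supported radial solution, whose limits must be classified and matched with the terrace through speed comparisons and one-dimensional steepness theory. The logarithmic shift takes four further barriers.

### What is new

1. Lemma 1 proves directly, in every dimension, that entire solutions do not cross platforms. For $N=1$ this follows from the zero-number argument of [DGM]. The lemma makes every limit problem a problem about a single front, whether or not speeds coincide.
2. We start one radial solution from widely separated fronts, and show only that it keeps this shape (Lemma 4). This replaces Section 2 of [DM]. The zeros of $f$ between platforms never enter, which is why (H) suffices.
3. One comparison lemma serves for planar waves, for the radial solution and for the logarithmic shift.

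Several techniques are borrowed. Proving a gradient bound by compactness and the strong maximum principle goes back to work on Modica's estimate [M, CGS]; see [BG] for parabolic versions. The phase-plane comparison and the barriers adapt [FM]. The sliding argument in Lemma 3 is that of Berestycki and Hamel [BH], and we include it in full. Passing to a limit at a first time of failure is used in [Ro]. Trapping $u$ between time shifts of a radial solution is the idea of [DM].

## 2. Conventions

Fix $\delta,\beta>0$ such that the intervals $[Q_k-3\delta,Q_k+3\delta]$ are disjoint and $f'\le-3\beta$ on each. Set
$$M=\max_{[-3\delta,\,p+3\delta]}|f'|,\qquad Z=\{s\in[0,p]:|s-Q_k|\ge\delta\text{ for all }k\}.$$
Fix $\kappa>0$ such that, for every $k$,
$$\min\{1,c_k\}\,|U_k'|\ge2\kappa\quad\text{wherever }U_k\in Z. \tag{2}$$
The platforms are saddles of the profile equations. Hence $U_k,U_k',U_k''$ approach their limits exponentially.

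Let $\mathcal E$ be the set of solutions $w:\mathbb R^N\times\mathbb R\to[0,p]$ of (1). It is translation invariant and, by parabolic estimates, compact in $C^{2,1}_{\rm loc}$. Since $f\in C^1$, first derivatives of solutions lie in $W^{2,1}_{r,\rm loc}$ for all $r<\infty$. Maximum principles for derivatives are applied in this class.

We use two standard consequences of the comparison principle.

* **Damping.** If $d$ is bounded for $t\ge s$, and $d_t-\Delta d\le-3\beta d$ wherever $d>0$, then $d(\cdot,t)\le e^{-3\beta(t-s)}\|d\|_\infty$.
* **Tails.** Let $v$ be a bounded solution, let $y'=f(y)$, and suppose $\limsup_{|x|\to\infty}v(x,0)\le y(0)$. Then $\limsup_{|x|\to\infty}v(x,t)\le y(t)$, locally uniformly in $t$. Indeed, $(v-y)^+\le e^{Ct}e^{t\Delta}(v(\cdot,0)-y(0))^+$.

Finally, a function $v$ on $\mathbb R^N$ *satisfies $F_k(\rho,L,\eta)$* if
$$v\ge Q_{k-1}-\eta\ \text{ for }|x|\le\rho-L,\qquad v\le Q_k+\eta\ \text{ for }|x|\ge\rho+L.$$

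## 3. Entire solutions do not cross platforms

**Lemma 1.** *There is $C$ such that $|\nabla w|\le C|w-Q_k|$ for all $w\in\mathcal E$ and $0\le k\le n$. Consequently, if $w\in\mathcal E$ and $Q_k<w(0,0)<Q_{k-1}$, then $Q_k<w<Q_{k-1}$ everywhere.*

*Proof.* Define a continuous function $P$ on $[0,p]$ by $P(U_j)=-U_j'$ and $P(Q_j)=0$. On $(Q_j,Q_{j-1})$ it is positive and solves $P'=c_j-f/P$.

Fix $k$ and put $c=c_{\max\{k,1\}}$. Then $c_j\le c$ for $j\le k$, and $c_j\ge c$ for $j>k$. For $\lambda>0$ let $P_\lambda$ be the positive solution of
$$P_\lambda'=c-f/P_\lambda,\qquad P_\lambda(Q_k)=\lambda .$$
Wherever $P_\lambda(s)\ge|s-Q_k|$ we have $|P_\lambda'|\le c+M$. Therefore
$$P_\lambda(s)\le\lambda+(c+M+1)|s-Q_k|. \tag{3}$$

*Step 1: $P_\lambda$ exists and is positive on all of $[0,p]$.* Let $D=P_\lambda-P$. On $(Q_j,Q_{j-1})$,
$$D'=c-c_j+\frac{f}{PP_\lambda}\,D .$$
Suppose $1\le j\le k$ and $D(Q_j)>0$. Since $c-c_j\ge0$, Gronwall's inequality keeps $D$ positive on $[Q_j,Q_{j-1})$. Just below $Q_{j-1}$ we have $f>0$, so $D$ increases there. Hence $D(Q_{j-1})>0$. Starting from $j=k$, we reach $p$.

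For $j>k$ we argue in the same way from $Q_{j-1}$ down to $Q_j$, using $c-c_j\le0$ and $f<0$ just above $Q_j$.

*Step 2: $|\nabla w|\le P_\lambda(w)$ for all $w\in\mathcal E$ and $\lambda>0$.* Let $\Lambda$ be the set of $\lambda>0$ for which this inequality holds for all $w\in\mathcal E$. It is closed in $(0,\infty)$, since $P_\lambda$ depends continuously on $\lambda$. It contains all large $\lambda$, since gradients are bounded on $\mathcal E$ and $\min P_\lambda\to\infty$.

We claim that for $\lambda\in\Lambda$ the inequality is everywhere strict. By compactness and translation invariance of $\mathcal E$, this makes $\Lambda$ open, and so $\Lambda=(0,\infty)$.

Let $\lambda\in\Lambda$ and $w\in\mathcal E$, and put
$$h=\int_0^w\frac{ds}{P_\lambda(s)},\qquad q=|\nabla h|^2-1\le0 .$$
By Step 1, $h$ is bounded and $P_\lambda\in C^2[0,p]$. We compute
$$h_t-\Delta h=\frac{f(w)}{P_\lambda(w)}+P_\lambda'(w)|\nabla h|^2=c+P_\lambda'(w)\,q .$$
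Differentiating, and discarding the term $-2|D^2h|^2$, gives
$$q_t-\Delta q\le 2P_\lambda'(w)\,\nabla h\cdot\nabla q+2P_\lambda''(w)\,(\nabla h\cdot\nabla w)\,q .$$
The coefficients are bounded. If $q(x_0,t_0)=0$, the strong maximum principle gives $|\nabla h(\cdot,t_0)|\equiv1$. Then $h(\cdot,t_0)$ is unbounded along its gradient lines, a contradiction. This proves the claim.

*Step 3.* Letting $\lambda\to0$ and using (3) gives the gradient bound. Now let $Q_k<w(0,0)<Q_{k-1}$. If $w(x_0,t_0)=Q_i$ with $t_0\le0$, then Gronwall's inequality along lines gives $w(\cdot,t_0)\equiv Q_i$. By uniqueness $w(0,0)=Q_i$, which is false. Thus $Q_k<w<Q_{k-1}$ for $t\le0$ by connectedness, and for $t>0$ by the strong maximum principle. ∎

## 4. Comparison and rigidity

Write $\mathcal N[v]=v_t-\Delta v-f(v)$. A **guide** is a $C^{2,1}$ function $W:\mathbb R^N\times[t_0,\infty)\to[0,p]$ such that, uniformly in $x$ as $t\to\infty$,
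$$\mathcal N[W]=o(t^{-3/2}),\qquad W_t\ge-o(1),$$
and such that, for large $t$, $W_t\ge\kappa$ wherever $W\in Z$. By (2), each planar wave $U_k(x\cdot e-c_kt)$ is a guide. Put
$$g(t)=2\delta\Big(1+\frac{\beta t}2\Big)^{-3/2},\qquad K=\frac{M+2\beta}\kappa,\qquad G(t)=K\int_0^tg .$$
Then $g'\ge-\beta g$ and $G(\infty)<\infty$.

**Lemma 2.** *For each guide $W$ there is $s_0$ with the following property. For $s\ge s_0$, any bounded solution $v$ of (1), and either sign,*
$$\pm\big(v(\cdot,0)-W(\cdot,s)\big)\le2\delta\quad\Longrightarrow\quad\pm\big(v(\cdot,t)-W(\cdot,s+t\pm G(t))\big)\le g(t)\ \text{ for all }t\ge0 .$$

*Proof.* Let $v^\pm=W(x,s+t\pm G(t))\pm g(t)$. For some $\theta$ between $W$ and $W\pm g$,
$$\pm\mathcal N[v^\pm]=\pm\mathcal N[W]+g'+g\,\big(KW_t-f'(\theta)\big).$$
If $s_0$ is large, then at all the times involved $|\mathcal N[W]|\le\beta g(t)$, $KW_t\ge-\beta$, and $W_t\ge\kappa$ wherever $W\in Z$. Hence
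$$\pm\mathcal N[v^\pm]\ge g\,\big(KW_t-f'(\theta)-2\beta\big).$$
Where $W\in Z$, this is nonnegative by the choice of $K$. Elsewhere it is nonnegative because $-f'(\theta)\ge3\beta$. Apply the comparison principle. ∎

The next lemma says that a front which has had bounded width for a long time is close to a planar wave.

**Lemma 3.** *Let $v_j$ be solutions of (1), and let $t_j\to\infty$, $|x_j|\to\infty$ and $x_j/|x_j|\to e$. Suppose that $v_j(\cdot+x_j,\cdot+t_j)\to w\in\mathcal E$ locally uniformly, with $w(0,0)=U_k(\alpha)$. Suppose there is $L>0$ such that, for each $s<0$ and all large $j$, the function $v_j(\cdot,t_j+s)$ satisfies $F_k(r_j(s),L,2\delta)$ for some $r_j(s)$. Then*
$$w(x,t)=U_k(x\cdot e-c_kt+\alpha).$$

*Proof.* Write $U=U_k$, $c=c_k$ and $z=x\cdot e-ct$. By Lemma 1, $Q_k<w<Q_{k-1}$. Fix $B$ with $U(-B)\ge Q_{k-1}-\delta$ and $U(B)\le Q_k+\delta$.

*Step 1: trapping.* For $s<0$ let $X(s)\in[-\infty,\infty]$ be a limit point of $r_j(s)-|x_j|$. Since $|x+x_j|-|x_j|\to x\cdot e$,
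$$w(x,s)\ge Q_{k-1}-2\delta\ \text{ if }x\cdot e<X(s)-L,\qquad w(x,s)\le Q_k+2\delta\ \text{ if }x\cdot e>X(s)+L .$$
Together with $Q_k<w<Q_{k-1}$, this gives
$$U(x\cdot e-X(s)+L+B)-2\delta\le w(x,s)\le U(x\cdot e-X(s)-L-B)+2\delta .$$
Apply Lemma 2 to translates of the planar wave. With $A=L+B+cG(\infty)$ and $Y(s)=X(s)-cs$, we obtain, for $t\ge s$,
$$U(z-Y(s)+A)-g(t-s)\le w(x,t)\le U(z-Y(s)-A)+g(t-s).$$
(If $X(s)$ is infinite, one bound is trivial, and the other follows by using finite values tending to $X(s)$.)

Let $s\to-\infty$ along a sequence on which $Y(s)$ converges in $[-\infty,\infty]$. The limit is finite, because $w(0,0)$ is not a platform. After enlarging $A$,
$$U(z+A)\le w\le U(z-A)\quad\text{on }\mathbb R^N\times\mathbb R. \tag{4}$$

*Step 2: sliding.* Fix $(y,\tau)$ with $y\cdot e=c\tau$, and set $w^\sigma(x,t)=w(x+y+\sigma e,t+\tau)$. By (4), $w^{2A}\le w$. Let $\sigma_*$ be the least $\sigma\in[0,2A]$ with $w^\sigma\le w$. Suppose $\sigma_*>0$, and let $S=\{|z|\le3A+B\}$.

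If $\inf_S(w-w^{\sigma_*})=0$, translate along a minimizing sequence. A limit $\tilde w\in\mathcal E$ lies between two shifts of $U(z)$ and satisfies $\tilde w^{\sigma_*}\le\tilde w$, with equality at the origin. The strong maximum principle and uniqueness give $\tilde w^{\sigma_*}\equiv\tilde w$. So $\tilde w$ is invariant under a translation that increases $z$ by $\sigma_*$. This is impossible, since $\tilde w$ has different limits as $z\to\pm\infty$.

The infimum is therefore positive. As $\nabla w$ is bounded, $w^\sigma\le w$ on $S$ for some $\sigma\in(0,\sigma_*)$. Outside $S$, (4) puts $w$ and $w^\sigma$ within $\delta$ of the same platform. Damping, applied to $w^\sigma-w$ with $s\to-\infty$, gives $w^\sigma\le w$ everywhere. This contradicts the choice of $\sigma_*$.

Hence $\sigma_*=0$. Using both $(y,\tau)$ and $(-y,-\tau)$, we find that $w=\Phi(z)$ depends on $z$ alone. Now $\Phi$ and $U$ solve the same ODE, and both lie on the lower branch of the unstable manifold of the saddle $(Q_{k-1},0)$. So $\Phi$ is a translate of $U$, and $w(0,0)$ fixes the translation. ∎

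## 5. One well-prepared solution

Call a guide $W$ **spherical, with radii $\rho_1,\dots,\rho_n$**, if there is $L$ such that, for large $t$:

* each $\rho_k$ is Lipschitz and tends to $\infty$;
* $W(\cdot,t)$ satisfies $F_k(\rho_k(t),L,\delta)$ for every $k$;
* $W(x,t)\to0$ as $|x|\to\infty$.

**Lemma 4.** *For large $R$, the solution $V=V^R$ of (1) with*
$$V(x,0)=\sum_{k=1}^n\Big[U_k\big(\sqrt{1+|x|^2}-kR\big)-Q_k\Big]$$
*is a spherical guide.*

*Proof.* Like its datum, $V$ takes values in $(0,p)$, is radial, and is strictly decreasing in $r=|x|$. By the tail estimate, it tends to $0$ as $r\to\infty$, locally uniformly in $t$. The data are bounded in $C^3$ independently of $R$, so Schauder estimates hold uniformly in $R$, up to $t=0$.

Call $(r,t)$ *bad* if $V\in Z$ and $\min\{V_t,-V_r\}\le\kappa$ there. The bad points in any compact time interval form a compact set. Let $t_R\in[0,\infty]$ be the first time at which there is one.

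For large $R$ we have $V(r,0)>p-\delta$ on $r\le R/2$. Before time $t_R$, $V_t>0$ wherever $V=p-\delta$. Hence
$$V\ge p-\delta\quad\text{for }r\le R/2,\ t\le t_R. \tag{5}$$
For $t<t_R$ define $\rho_k(t)$ by $V(\rho_k(t),t)=U_k(0)$. Since $V_r<-\kappa$ wherever $V\in Z$,
$$V(\cdot,t)\text{ satisfies }F_k(\rho_k(t),p/\kappa,\delta)\quad\text{for all }k\text{ and }t<t_R. \tag{6}$$

Suppose that $t_R<\infty$ along a sequence $R\to\infty$, and take bad points $(r_R,t_R)$. By (5) and strict monotonicity, $r_R\ge R/2$. Along a subsequence, $V^R(r_R,t_R)\to U_k(\alpha)\in Z$ for some $k$ and $\alpha$. Fix a unit vector $e$. We claim that, along a further subsequence,
$$V^R(x+r_Re,t+t_R)\to U_k(x\cdot e-c_kt+\alpha),$$
with convergence of the first derivatives at $(0,0)$.

If $t_R\to\infty$, this follows from (6) and Lemma 3. If $t_R$ stays bounded, then a subsequence of the data $V^R(x+r_Re,0)$ converges locally to a platform or to a translate of some $U_j(x\cdot e)$. By uniqueness, the limit solution is that constant or that traveling wave. The value $U_k(\alpha)$ identifies it as the claimed wave.

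By (2), the limits of $V_t$ and $-V_r$ at $(r_R,t_R)$ are both at least $2\kappa$. This contradicts badness. Hence $t_R=\infty$ for large $R$.

Fix such an $R$. Then $V_t>\kappa$ and $-V_r>\kappa$ wherever $V\in Z$, and both derivatives are bounded. So $\rho_k'=-V_t/V_r$ lies between two positive constants, and (6) holds for all $t$. Finally, $d=-V_t$ solves $d_t-\Delta d=f'(V)d$, and $V\notin Z$ wherever $d>0$. Damping gives $V_t\ge-Ce^{-3\beta t}$. ∎

## 6. Proof of the theorem

Comparison with solutions of $y'=f(y)$ and the tail estimate give, as $t\to\infty$,
$$-o(1)\le u(\cdot,t)\le p+o(1),\qquad\limsup_{|x|\to\infty}u(x,t)\le o(1). \tag{7}$$

**Lemma 5.** *Let $W$ be any spherical guide, with radii $\rho_k$. There is $L'$ such that $u(\cdot,t)$ satisfies $F_k(\rho_k(t),L',2\delta)$ for all $k$ and all large $t$.*

*Proof.* Take $s_0$ large, as in Lemma 2. Outside some ball, $W(\cdot,s_0)\le\delta$. Choose $T$ so large that $u(\cdot,T)\ge p-\delta$ on this ball, $-\delta\le u(\cdot,T)\le p+\delta$ everywhere, and $u(\cdot,T)\le\delta$ outside a second ball. Then choose $s_1\ge s_0$ with $W(\cdot,s_1)\ge p-\delta$ on the second ball. We have
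$$W(\cdot,s_0)-2\delta\le u(\cdot,T)\le W(\cdot,s_1)+2\delta .$$
By Lemma 2 there are times $\tau_\pm(t)=t+O(1)$ such that
$$W(\cdot,\tau_-(t))-g(t-T)\le u(\cdot,t)\le W(\cdot,\tau_+(t))+g(t-T).$$
The lemma follows, since $g\to0$ and $\rho_k(\tau_\pm(t))=\rho_k(t)+O(1)$. ∎

### Proof of (B) and (C)

Let $a\in(Q_k,Q_{k-1})$, $t_j\to\infty$ and $u(x_j,t_j)=a$. Then $|x_j|\to\infty$, because $u\to p$ locally uniformly. By (7) and parabolic estimates, along a subsequence $x_j/|x_j|\to e$ and $u(\cdot+x_j,\cdot+t_j)$ converges in $C^{2,1}_{\rm loc}$ to an element of $\mathcal E$. Lemmas 4 and 5 verify the hypothesis of Lemma 3, which identifies this limit. Since the sequence was arbitrary,
$$u(x+y,t+s)-U_k\big(x\cdot\tfrac y{|y|}-c_kt+\alpha_a\big)\to0\quad\text{in }C^{2,1}_{\rm loc}\text{ as }s\to\infty, \tag{8}$$
uniformly over all $y$ with $u(y,s)=a$.

In particular, for large $t$, $\partial_ru<0$ on $\{u(\cdot,t)=a\}$. On each ray from the origin, $u$ starts above $a$ and, by (7), ends below $a$. It therefore crosses $a$ exactly once, at a radius $\xi_a(t,\nu)$. The implicit function theorem shows that $\xi_a$ is $C^1$, and that the level set is as smooth as $u(\cdot,t)$. Now (8) gives (C), and also
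$$\partial_t\xi_a=-u_t/\partial_ru\to c_k\quad\text{uniformly in }\nu. \tag{9}$$

Write $X_k=\xi_{U_k(0)}$. By (C), $u((X_k+s)\nu,t)\to U_k(s)$ for each $s$, uniformly in $\nu$. The function $U_k$ crosses $a$ at $\alpha_a$ and stays above $U_{k+1}(0)$. As each level is crossed only once,
$$\xi_a-X_k\to\alpha_a,\qquad X_{k+1}-X_k\to+\infty\quad(k<n), \tag{10}$$
uniformly in $\nu$. Finally, Lemma 5 gives
$$X_k(t,\nu)=\rho_k(t)+O(1)\quad\text{for the radii of any spherical guide.} \tag{11}$$
Statements (9)–(11) prove (B).

### Proof of (A)

Fix $\nu_0\in\mathbb S^{N-1}$. For large $t$ define
$$\zeta_k(t)=c_kt-X_k(t,\nu_0),\qquad\tilde\eta_k(t,\nu)=X_k(t,\nu)-c_kt+\zeta_k(t), \tag{12}$$
and extend these functions to small $t$ with the required regularity. By (9)–(11), they have the stated properties. The sum in (A) becomes
$$\Sigma(x,t)=\sum_{k=1}^n\big[U_k\big(|x|-X_k(t,\tfrac x{|x|})\big)-Q_k\big].$$
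It decreases along rays. By (10), for every $a\in(0,p)$ that is not a platform, $\Sigma(\xi_a\nu,t)\to a$ uniformly in $\nu$.

Suppose $u-\Sigma$ does not tend to $0$ uniformly. Then along some $(x_j,t_j)$ with $t_j\to\infty$, the values of $u$ and $\Sigma$ have distinct limits in $[0,p]$. Choose a non-platform value $a$ strictly between them. If the limit of $u$ is the larger, then $|x_j|<\xi_a(t_j,x_j/|x_j|)$ for large $j$. Hence $\Sigma(x_j,t_j)\ge a-o(1)$, a contradiction. The other case is symmetric.

### Proof of (D)

Put $c=c_k$ and $\rho(t)=ct-\frac{N-1}c\log t$. It suffices to find a spherical guide whose $k$-th radius is $\rho$. Then (10) and (11) locate $\xi_a$, and $\tilde\eta_k$ in (12) remains bounded when we take $\zeta_k=\frac{N-1}c\log t$.

We paste $\hat U(x,t)=U_k(|x|-\rho(t))$ into the solution $V$ of Lemma 4. Choose $\varepsilon>0$ with $c_{k-1}<c-4\varepsilon$ and $c+4\varepsilon<c_{k+1}$. Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-2\varepsilon,2\varepsilon]$ and to $0$ outside $[-3\varepsilon,3\varepsilon]$. For large $t$ set
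$$W=\chi\hat U+(1-\chi)V,\qquad\chi=\chi_0(|x|/t-c).$$
There are two regions in which to check the conditions for a guide.

*The region $\big||x|-ct\big|<2\varepsilon t$.* Here $W=\hat U$. With $z=|x|-\rho(t)$,
$$|\mathcal N[\hat U]|=(N-1)\Big|\frac1{ct}-\frac1{|x|}\Big|\,|U_k'(z)|\le C\,\frac{|z|+\log t}{t^2}\,|U_k'(z)|=O\Big(\frac{\log t}{t^2}\Big).$$
Also $\hat U_t\ge\frac c2|U_k'(z)|$ for large $t$. This is positive, and by (2) it is at least $\kappa$ where $\hat U\in Z$.

*The region $2\varepsilon t\le\big||x|-ct\big|\le3\varepsilon t$.* By (9) and (11), the radii of $V$ satisfy $\rho_j(t)/t\to c_j$. Consider either of the two wider shells $\varepsilon t\le\big||x|-ct\big|\le4\varepsilon t$, and write it as $c't\le|x|\le c''t$. For large $t$ we have $|V-Q|\le\delta$ there, where $Q=Q_{k-1}$ in the inner shell and $Q=Q_k$ in the outer one. So $d=V-Q$ solves $d_t-\Delta d=m(x,t)\,d$ with $m\le-3\beta$.

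For small $\gamma>0$ the function
$$\psi=e^{-\gamma(|x|-c't)}+e^{-\gamma(c''t-|x|)}$$
satisfies $\psi_t-\Delta\psi\ge-3\beta\psi$ for $|x|\ge1$, and $\psi\ge1$ on the boundary of the shell. Comparison gives $|V-Q|\le C\psi$.

By interior estimates, $V-Q$ is therefore exponentially small in $t$, in the $C^{2,1}$ norm, on the region considered. The same holds for $\hat U-Q$, and hence for $W-Q$. Thus $W\notin Z$ there, and $W_t$ and $\mathcal N[W]$ are exponentially small.

Everywhere else $W=V$, so $W$ is a guide. On the support of $\chi$ we have $W-\hat U\to0$ uniformly, and the distance from this support to each sphere $|x|=\rho_j(t)$, $j\ne k$, tends to infinity. So $W$ is spherical, with the radii of $V$ except that $\rho$ replaces $\rho_k$. The theorem is proved. ∎

## 7. Radial terrace solutions

**Corollary** ([DM, Theorem 1.6]). *Under (f1)–(f3) there is a solution $v$ of (1) with continuous, nonnegative, radial, compactly supported datum, such that $0<v<p$ and $v_t>0$ for $t>0$, and (A) holds with all $\tilde\eta_k=0$.*

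*Proof.* We use the subsolution of [AW]. By (f2), we can choose $\theta\in(p-\delta,p)$ with $\int_s^\theta f>0$ for all $s\in[0,\theta)$. Consider
$$\varphi''+\varepsilon\varphi'+f(\varphi)=0,\qquad\varphi(0)=\theta,\quad\varphi'(0)=0.$$
For $\varepsilon=0$, conservation of energy shows that $\varphi$ reaches $0$ at some $\ell<\infty$, with $\varphi'<0$ on $(0,\ell]$. The same then holds for some small $\varepsilon>0$.

Let $v_0$ equal $\theta$ for $|x|\le R$, $\varphi(|x|-R)$ for $R\le|x|\le R+\ell$, and $0$ beyond. If $\varepsilon R\ge N-1$, then $v_0$ is a weak stationary subsolution and not a steady state. Hence the solution $v$ starting from it has $0<v<p$ and $v_t>0$ for $t>0$.

Fix $V$ from Lemma 4 and its $s_0$ from Lemma 2. For large $R$ we have $v_0\ge V(\cdot,s_0)-2\delta$. By Lemma 2, the steady state $\lim_{t\to\infty}v$ takes values in $[p-\delta,p]$, so by damping it equals $p$. The theorem therefore applies to $v$. Radial symmetry makes $\tilde\eta_k$ vanish in (12). ∎

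## References

[AW] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[BG] A. Banerjee, N. Garofalo, *Modica type gradient estimates for reaction-diffusion equations and a parabolic counterpart of a conjecture of De Giorgi*, arXiv:1502.05758.

[BH] H. Berestycki, F. Hamel, *Generalized travelling waves for reaction-diffusion equations*, Contemp. Math. 446 (2007), 101–123.

[CGS] L. Caffarelli, N. Garofalo, F. Segàla, *A gradient bound for entire solutions of quasi-linear equations and its consequences*, Comm. Pure Appl. Math. 47 (1994), 1457–1473.

[DGM] A. Ducrot, T. Giletti, H. Matano, *Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations*, Trans. Amer. Math. Soc. 366 (2014), 5541–5566.

[DM] Y. Du, H. Matano, *Radial terrace solutions and propagation profile of multistable reaction-diffusion equations over $\mathbb R^N$*, arXiv:1711.00952.

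[DP] Y. Du, P. Poláčik, *Locally uniform convergence to an equilibrium for nonlinear parabolic equations on $\mathbb R^N$*, Indiana Univ. Math. J. 64 (2015), 787–824.

[FM] P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977), 335–361.

[GR] T. Giletti, L. Rossi, *Stability of propagating terraces in spatially periodic multistable equations in $\mathbb R^N$*, arXiv:2503.07128.

[M] L. Modica, *A gradient bound and a Liouville theorem for nonlinear Poisson equations*, Comm. Pure Appl. Math. 38 (1985), 679–684.

[P] P. Poláčik, *Planar propagating terraces and the asymptotic one-dimensional symmetry of solutions of semilinear parabolic equations*, SIAM J. Math. Anal. 49 (2017), 3716–3740.

[Ri] E. Risler, *Global behaviour of radially symmetric solutions stable at infinity for gradient systems*, arXiv:1703.02134.

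[Ro] L. Rossi, *The Freidlin–Gärtner formula for general reaction terms*, Adv. Math. 317 (2017), 267–298.

[U] K. Uchiyama, *Asymptotic behavior of solutions of reaction-diffusion equations with varying drift coefficients*, Arch. Ration. Mech. Anal. 90 (1985), 291–311.
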